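# A short proof of radiation damping and scattering for the one-dimensional quartic Klein–Gordon equation with an internal mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Diebou, Kairzhan and Pusateri recently described the global dynamics of small solutions of $u_{tt}-u_{xx}+u+Vu=\beta u^2+u^4$ in the presence of an internal mode. We give a short proof of their main theorem, with all its conclusions and with weaker assumptions on the data. Their quadrilinear Fourier analysis is replaced by two linear identities and the chain rule for the Lorentz boost. A single $L^5$-in-time local decay estimate then makes every error in the amplitude equation absolutely integrable.

## 1. Introduction

### Setting

Let $V,\beta$ be real Schwartz functions on $\mathbb R$. We consider real solutions of

$$
\partial_t^2u+L^2u=\mathcal N(u):=\beta u^2+u^4,\qquad L=(-\partial_x^2+V+1)^{1/2}. \tag{1}
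$$

The spectral assumptions are those of [1].

- The operator $-\partial_x^2+V$ has no resonance at zero energy.
- The operator $L^2$ has exactly one eigenvalue $\lambda^2$, and $\frac12<\lambda<1$. We write $\varphi$ for a real normalized eigenfunction and $P_c$ for the projection onto $\varphi^\perp$.
- The Fermi golden rule holds. With $\theta=P_c(\beta\varphi^2)$ and $k_0=\sqrt{4\lambda^2-1}$, this means
$$
\Gamma:=\frac{\pi}{2\lambda}\big(\theta,\delta_0(L-2\lambda)\theta\big)=\frac{\pi}{k_0}\big(|\tilde\theta(k_0)|^2+|\tilde\theta(-k_0)|^2\big)>0 .
$$

Here $(f_1,f_2)=\int f_1f_2\,dx$, and a tilde denotes the distorted Fourier transform, recalled in §2. We use $\langle x\rangle=\sqrt{1+x^2}$ in space, $\langle t\rangle=1+|t|$ in time, and $\omega=\sqrt{1+k^2}$ in frequency. The space $\Sigma$ has norm $\|\langle x\rangle f\|_2$, and $\Sigma_c=P_c\Sigma$.

Write $u=a(t)\varphi+v$ with $v=P_cu$, and set

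$$
z=\frac{\dot a+i\lambda a}{2i\lambda},\qquad A=e^{-i\lambda t}z,\qquad w=(\partial_t+iL)v,\qquad f=e^{-itL}w .
$$

Then $a=z+\bar z$ and $v=L^{-1}\operatorname{Im}w$, and (1) becomes

$$
\dot z=i\lambda z+\frac{(\varphi,\mathcal N(u))}{2i\lambda},\qquad f=w(0)+\mathcal I[\mathcal N(u)],\qquad \mathcal I[G](t):=\int_0^te^{-isL}P_cG(s)\,ds. \tag{2}
$$

Let $c=\int\beta\varphi^3$, and fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. As in [1], split $f=h-g$, where

$$
g=-\chi(L-2\lambda)\,\mathcal I[e^{2i\lambda s}B^2\theta],\qquad B=e^{-i\lambda t}(z+\Pi_2),\qquad \Pi_2=\frac c{\lambda^2}\Big(\frac{z^2}2-|z|^2-\frac{\bar z^2}6\Big).
$$

**Theorem 1.** *Fix an integer $N\ge3$ and $0<\delta\le\frac1{50}$. Let $\varepsilon>0$ be small enough, and assume*

$$
|a(0)|+|\dot a(0)|=\varepsilon,\qquad \|w(0)\|_{H^{N-1}}+\|w(0)\|_\Sigma\le\varepsilon. \tag{3}
$$

*Put*

$$
\rho=|A(0)|^2,\qquad \Gamma_0=\Gamma/\lambda,\qquad r(t)=(\rho^{-1}+\Gamma_0|t|)^{-1/2},\qquad m(t)=\langle t\rangle^{1/2}r(t)^{1-5\delta},
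$$

*so that $r\approx\varepsilon(1+\varepsilon^2|t|)^{-1/2}$. Then (1) has a unique solution $u\in C(\mathbb R;H^N)\cap C^1(\mathbb R;H^{N-1})$, and it has the following properties.*

**(i) Decay.** *For all $t\in\mathbb R$,*
$$
|A|\approx r,\qquad \|v\|_{H^N}\lesssim\varepsilon,\qquad \|v\|_\infty\lesssim r\log(2+\varepsilon^2|t|),\qquad \|\langle x\rangle^{-2}v\|_\infty\lesssim \frac{m}{\langle t\rangle}.
$$

**(ii) Weighted norms.** *For all $t\in\mathbb R$, $\|\partial_k\tilde h\|_2\lesssim m$. For $t\ge\varepsilon^{-3/2}$, $\|\partial_k\tilde g\|_2\gtrsim t^{3/2}r^2$.*

**(iii) Asymptotics.** *There is $\Theta_\infty\in\mathbb R$ such that, for all $t\ge0$,*
$$
A(t)=r(t)\exp\Big[i\Theta_\infty-\frac{i\kappa}{\Gamma_0}\log(1+\Gamma_0\rho t)\Big]\big(1+O(r(t)^{1/12})\big),
$$
*where*
$$
\kappa=\frac{5c^2}{3\lambda^3}+\frac{\operatorname{Re}\kappa_2+2\kappa_0}{\lambda},\qquad \kappa_j=\big(\theta,(L^2-(j\lambda-i0)^2)^{-1}\theta\big).
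$$

**(iv) Scattering.** *There is $\Phi_+\in P_cH^{N-1}$ such that, for all $t\ge0$,*
$$
\|w(t)-e^{itL}\Phi_+\|_{H^{N-1}}\lesssim\varepsilon(1+\varepsilon^2t)^{-1/(4N)}.
$$

*The analogous statements hold for negative times. The implicit constants and the threshold for $\varepsilon$ depend only on $V,\beta,N,\delta,\chi$.*

### Previous results

Radiation damping through a nonlinear Fermi golden rule goes back to Sigal [2] and Soffer–Weinstein [3]. Léger–Pusateri [4] treated a quadratic nonlinearity in three dimensions. In one dimension, Kopylova–Komech [5] obtained global decay when the non-localized nonlinearity has very high degree. Delort–Masmoudi [6] obtained decay for odd perturbations of the $\phi^4$ kink up to times $\varepsilon^{-4+}$. Virial methods [7, 8] give local convergence in the energy space, without rates.

For (1), the best known result is the main theorem of Chen–Diebou–Kairzhan–Pusateri [1, Theorems 1.1 and 2.3]. I know of no other proof of it.

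**Theorem 1 contains that theorem.** The hypothesis in [1] is (3) with $N=10^5+1$, strengthened to control $\langle x\rangle w(0)$ in $H^2$. To recover its conclusions, take $\delta=\alpha=10^{-11}$.

- We have $m\lesssim\varepsilon^\alpha\langle t\rangle^{3\alpha}$ and $r\log(2+\varepsilon^2|t|)\lesssim m\langle t\rangle^{-1/2}$. This gives the pointwise, local and weighted bounds of [1], whose losses in the exponent of $t$ are $10^{-10}$, $10^{-9}$ and $10^{-2}$.
- For $t\gtrsim\varepsilon^{-2}$ we have $r\approx t^{-1/2}$. Hence $\|v\|_\infty\lesssim t^{-1/2}\log(2+\varepsilon^2t)$ and $\|\partial_k\tilde g\|_2\gtrsim\sqrt t$.
- Part (iii) gives the expansion of $A$ in [1] with error $O(t^{-1/2-1/24})$. Our $\kappa$ is the constant called $c_2-\beta_1$ there.

We do not discuss the separate application to kinks in [1, §10].

### What is new

The contribution is the proof, which simplifies [1] in four ways.

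1. **No multilinear Fourier analysis.** Two linear identities, (6) and (7), exchange $\partial_k$ with the boost $Z=x\partial_t+t\partial_x$. The quartic term is then handled by $Z(v^4)=4v^3Zv$. The nonlinear spectral distribution, its decomposition and the quartic normal form are not needed.
2. **One local estimate for the amplitude equation.** Proposition 4 gives local decay in $L^5_t$. It replaces the $t^{-3/2}$ estimates, the singular-resolvent estimate and the frequency-refined local decay of [1]. The bounds and the asymptotics of $A$ come from the same formula.
3. **A smaller bootstrap.** We make assumptions only on $|A|$ and $\|v\|_\infty$.
4. **The growth of $g$ follows from Plancherel's theorem**, without the asymptotics of $A$.

The proof also lowers the required regularity to $N\ge3$ and makes (iii) uniform in $\varepsilon$ and $t$.

Several ideas are borrowed. The use of $Z$ is Klainerman's [9]. Flat and distorted vector fields were compared for other equations in [10–13]; in particular, Stewart [12] and Krieger–Schlag–Widmayer [13] do so to recover a product rule for NLS. The splitting $f=h-g$ comes from [1, 4]. The use of smoothing and interpolation in Step 4, and the dyadic interpolation in Step 5, follow [1].

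No result of [1] is used. Apart from textbook inequalities, we quote only the classical scattering theory stated next.

## 2. Linear estimates

### Classical facts

See [14], [15, §2] and [16]. The Jost solutions of $-J''+VJ=k^2J$ are

$$
J_\pm(x,k)=e^{\pm ikx}(1+n_\pm(x,k)),\qquad n_\pm(x,k)=\pm\int_0^{\pm\infty}\mathcal B_\pm(x,y)e^{\pm2iky}\,dy .
$$

For $\pm x,\pm y\ge0$, both $\mathcal B_\pm$ and $\partial_x\mathcal B_\pm$ are $O(\langle x+y\rangle^{-M})$ for every $M$. The scattering relations are

$$
T(k)J_\pm(x,k)=R_\mp(k)J_\mp(x,k)+J_\mp(x,-k). \tag{4}
$$

Since there is no resonance, $T$ and $R_\pm$ are smooth and bounded with all their derivatives, and $T(0)=0$.

Set $\sqrt{2\pi}\,\psi(x,k)=T(\pm k)J_\pm(x,\pm k)$ for $\pm k\ge0$. The transform $\tilde f(k)=\int\overline{\psi(x,k)}f(x)\,dx$ is unitary from $P_cL^2$ onto $L^2$. Its inverse is $q\mapsto\int\psi q\,dk$, and it turns $L$ into multiplication by $\omega$. Also, $\varphi$ is Schwartz and $\|L^nf\|_2\approx\|f\|_{H^n}$.

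### Three identities

For $k\ne0$ define

$$
\psi_0=\frac{\psi}{ik},\qquad \psi_1=\partial_x\psi_0,\qquad \psi_2=\partial_k\psi-ix\psi_1,\qquad \psi_3=\partial_k\psi_1-ix\psi .
$$

For the plane wave $e^{ikx}$ one would have $\psi_1=\psi$ and $\psi_2=\psi_3=0$.

**Lemma 2.** *The kernels $\psi_1,\psi_2,\psi_3$ define bounded operators between $L^2_k$ and $L^2_x$. Moreover,*
$$
|\psi|\lesssim1,\qquad |\psi_0|\lesssim\langle x\rangle/\omega,\qquad |\partial_k\psi_0|\lesssim\langle x\rangle^2/\omega .
$$

*Proof.* Fix the signs of $x$ and $k$. The corresponding formula for $\psi$ extends smoothly to $k\in\mathbb R$ and vanishes at $k=0$.

Call $\ell(x,k)$ *localized* if $\|\ell(x,\cdot)\|_{H^j}\lesssim\langle x\rangle^{-M}$ for all $j,M$. By Plancherel, $n_\pm$ and $\partial_xn_\pm$ are localized on $\pm x\ge0$. Using (4) when $x$ and $k$ have opposite signs, we obtain

$$
\psi=\alpha_+(k)e^{ikx}+\alpha_-(k)e^{-ikx}+\ell(x,k). \tag{5}
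$$

Here $\alpha_\pm$ are bounded with all their derivatives, and $\ell$ and $\omega^{-1}\partial_x\ell$ are localized.

Since $\psi(x,0)=0$, the function $\ell(x,0)$ is constant in $x$, and hence zero. Multiplication by $\omega/k$ is bounded from $\{q\in H^{j+1}:q(0)=0\}$ to $H^j$. So $\ell_1=\partial_x\ell/(ik)$ is localized. Now

$$
\begin{aligned}
\psi_1&=\alpha_+e^{ikx}-\alpha_-e^{-ikx}+\ell_1,\\
\psi_2&=\alpha_+'e^{ikx}+\alpha_-'e^{-ikx}+(\partial_k\ell-ix\ell_1),\\
\psi_3&=\alpha_+'e^{ikx}-\alpha_-'e^{-ikx}+(\partial_k\ell_1-ix\ell).
\end{aligned}
$$

In each line the first two terms are bounded on $L^2$ by Plancherel, and the last is Hilbert–Schmidt.

Finally, (5) gives $|\partial_k^j\psi|\lesssim\langle x\rangle^j$. The pointwise bounds follow, using $i\psi_0(x,k)=\int_0^1(\partial_k\psi)(x,sk)\,ds$ for $|k|\le1$. ∎

We have $\partial_x\psi=ik\psi_1$, and the eigenvalue equation gives $\partial_x\psi_1=ik\psi+V\psi_0$. Together with $\omega\,\partial_ke^{it\omega}=itk\,e^{it\omega}$, direct differentiation yields

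$$
\omega^{-1}Z(e^{it\omega}\psi)=\partial_k(e^{it\omega}\psi_1)-e^{it\omega}\psi_3, \tag{6}
$$

$$
\partial_k(e^{it\omega}\psi)=\omega^{-1}Z(e^{it\omega}\psi_1)+e^{it\omega}\big(\psi_2-t\omega^{-1}V\psi_0\big), \tag{7}
$$

$$
t\omega^{-1}e^{it\omega}\psi=\psi_0\,\partial_ke^{it\omega}. \tag{8}
$$

### Estimates for the linear flow

**Lemma 3.** *The distorted Fourier transform is an isomorphism from $\Sigma_c$ onto $\{q\in H^1:q(0)=0\}$. For $f\in\Sigma_c$ and $t\ge0$,*

$$
\|e^{itL}f\|_\Sigma\lesssim\|f\|_\Sigma+t\|f\|_2, \tag{9}
$$

$$
\|Z(L^{-1}e^{itL}f)\|_2+\langle t\rangle\|\langle x\rangle^{-2}L^{-1}e^{itL}f\|_\infty\lesssim\|f\|_\Sigma, \tag{10}
$$

$$
\|L^{-1}e^{itL}f\|_\infty\lesssim\langle t\rangle^{-1/2}\|f\|_\Sigma^{1/2}\|f\|_{H^2}^{1/2}. \tag{11}
$$

*For every interval $I$ and integer $n\ge0$,*

$$
\Big\|\int_Ie^{-isL}P_cG\,ds\Big\|_{H^n}\lesssim\|\langle x\rangle^2G\|_{L^2(I;H^n)}, \tag{12}
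$$

$$
\|\mathcal I[G](t)\|_\Sigma\lesssim\|s\langle x\rangle^2G\|_{L^2(0,t;L^2)}+\|G\|_{L^1(0,t;\Sigma)}. \tag{13}
$$

In particular, $\mu(L)$ is bounded on $\Sigma_c$ whenever $\mu$ and $\mu'$ are bounded on $[1,\infty)$. By conjugation, (9) also holds for $e^{-itL}$.

*Proof.* Since $\Sigma\subset L^1$, the function $\tilde f$ is continuous and vanishes at $0$. The formula $\partial_k\psi=ix\psi_1+\psi_2$ gives $\|\tilde f\|_{H^1}\lesssim\|f\|_\Sigma$. Conversely, if $\tilde f\in C_c^\infty(\mathbb R\setminus\{0\})$, then
$$
ixf=-\int(\psi_1\partial_k\tilde f+\psi_3\tilde f)\,dk,
$$
so $\|f\|_\Sigma\lesssim\|\tilde f\|_{H^1}$. Such functions $\tilde f$ are dense in $\{q\in H^1:q(0)=0\}$. This proves the isomorphism and (9), and justifies the integrations by parts in $k$ below.

*Proof of (10).* By (6) and (8),
$$
Z(L^{-1}e^{itL}f)=-\int e^{it\omega}(\psi_1\partial_k\tilde f+\psi_3\tilde f)\,dk,
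$$
$$
tL^{-1}e^{itL}f=-\int e^{it\omega}\partial_k(\psi_0\tilde f)\,dk. \tag{14}
$$
Apply Lemma 2, with Cauchy–Schwarz in (14). For $t\le1$, use $\|L^{-1}e^{itL}f\|_\infty\lesssim\|f\|_2$, which also gives (11) in that range.

*Proof of (11) for $t\ge1$.* Let $q\in H^1$ be supported in $|k|\lesssim2^j$, with $j\geq 0$. Write $q$ as a superposition of plane waves and apply van der Corput's lemma to each, as in [15]. Since $\omega''=\omega^{-3}$,
$$
\sup_y\Big|\int e^{it\omega+iky}q\,dk\Big|\lesssim t^{-1/2}2^{3j/2}\|\hat q\|_1\lesssim t^{-1/2}2^{3j/2}\|q\|_2^{1/2}\|q'\|_2^{1/2}.
$$
Fix $x$. Insert (5) and a dyadic partition of unity in $\omega$ into $\int e^{it\omega}\psi\,\omega^{-1}\tilde f\,dk$. The resulting amplitudes $q$ lie in $H^1$, because $\tilde f(0)=0$. On the piece $\omega\approx2^j$ they satisfy
$$
\|q\|_2\lesssim2^{-3j}\|f\|_{H^2},\qquad \|q'\|_2\lesssim2^{-j}\|f\|_\Sigma,
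$$
uniformly in $x$. The resulting factors $2^{-j/2}$ are summable.

*Proof of (12) and (13).* Lemma 2 gives $|\psi|^2\lesssim\langle x\rangle|k|/\omega$, and $|k|/\omega=|d\omega/dk|$. By Minkowski's inequality in $x$ and Plancherel in time,
$$
\Big\|\int_I\!\int e^{-is\omega}\bar\psi\,G\,dx\,ds\Big\|_{L^2_k}\lesssim\int\langle x\rangle^{1/2}\|G(\cdot,x)\|_{L^2(I)}\,dx\lesssim\|\langle x\rangle^2G\|_{L^2(I;L^2)}.
$$
This is (12) for $n=0$. For even $n$, apply it to $L^nG$, noting that $L^n$ is a differential operator. For odd $n$, interpolate. Finally,
$$
\partial_k(e^{-is\omega}\tilde G)=e^{-is\omega}\big(-is\tfrac k\omega\tilde G+\partial_k\tilde G\big).
$$
Use (12) on the first term and the triangle inequality on the second to get (13). ∎

### Non-localized sources

The next estimate carries the whole treatment of the quartic term.

**Proposition 4.** *Let $f_0\in\Sigma_c$, $F\in C^1([0,t];\Sigma\cap H^1)$ and $p=f_0+\mathcal I[F]$. Then*

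$$
\begin{aligned}
&\|p(t)\|_\Sigma+\big\|\langle s\rangle\big(\theta,L^{-1}e^{isL}p(s)\big)\big\|_{L^5_s(0,t)}\\
&\qquad\lesssim\|f_0\|_\Sigma+\|xF\|_{(L^\infty\cap L^5)(0,t;L^2)}+\int_0^t\big(\|ZF\|_2+\|F\|_2+s\|F\|_\infty\big)\,ds .
\end{aligned}\tag{15}
$$

*Proof.* Differentiate $\tilde p(s)=\tilde f_0+\int_0^s\!\int\overline{e^{i\tau\omega}\psi}\,F\,dx\,d\tau$ in $k$. Use (7) and move $Z$ onto $F$ by integration by parts; by density we may take $F$ compactly supported in $x$. This gives
$$
\partial_k\tilde p(s)=\partial_k\tilde f_0-b(0)+b(s)+\int_0^sd(\tau)\,d\tau,
$$
where
$$
b(s)=\frac{e^{-is\omega}}\omega\int\bar\psi_1\,xF\,dx,\qquad
d(s)=e^{-is\omega}\int\Big(\bar\psi_2F-\frac{\bar\psi_1ZF+sV\bar\psi_0F}{\omega}\Big)dx .
$$
By Lemma 2, $\|b\|_2\lesssim\|xF\|_2$ and $\|d\|_2\lesssim\|ZF\|_2+\|F\|_2+s\|F\|_\infty$. Thus $\tilde p$ and $\partial_k\tilde p$ both have the form
$$
q_0+q_1(s)+\int_0^sq_2(\tau)\,d\tau,
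$$
where $\|q_0\|_2+\|q_1\|_{(L^\infty\cap L^5)L^2}+\|q_2\|_{L^1L^2}$ is bounded by the right side of (15). This bounds $\|p(t)\|_\Sigma$.

Next let $Uq(s)=\int e^{is\omega}\omega^{-1}q\,dk$. Clearly $\|Uq\|_\infty\lesssim\|q\|_2$. Take $\omega$ as the variable on each half-line, and apply the Hausdorff–Young and Hölder inequalities:
$$
\|Uq\|_5^{5/4}\lesssim\int|q|^{5/4}|k|^{-1/4}\omega^{-1}dk\le\|q\|_2^{5/4}\Big(\int|k|^{-2/3}\omega^{-8/3}dk\Big)^{3/8}\lesssim\|q\|_2^{5/4}.
$$

Put $\eta(k)=\int\theta\psi_0\,dx$, so that $|\eta|+|\eta'|\lesssim1/\omega$. By the inversion formula and (14),
$$
(1+s)\big(\theta,L^{-1}e^{isL}p(s)\big)=U\big[(ik\eta-\omega\eta')\tilde p(s)-\omega\eta\,\partial_k\tilde p(s)\big](s).
$$
The coefficients of $\tilde p$ and $\partial_k\tilde p$ are bounded. Use the $L^5$ bound for $U$ on $q_0$, and the $L^\infty$ bound on $q_1(s)$ for each $s$. On $q_2$ use Minkowski's inequality and the $L^5$ bound. ∎

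Take $F=0$. Since $\langle s\rangle^{-5/6}\in L^{5/4}$, Hölder's inequality gives

$$
\int_0^\infty\langle s\rangle^{1/6}\big|(\theta,L^{-1}e^{isL}f_0)\big|\,ds\lesssim\|f_0\|_\Sigma. \tag{16}
$$

## 3. Proof of (i), (iii) and (iv)

### Preliminaries

By Lemma 3 and contraction, (2) is locally well posed for $(z,f)\in\mathbb C\times(H^{N-1}\cap\Sigma_c)$. Uniqueness holds already for $(u,u_t)\in C(H^1\times L^2)$. The energy
$$
\tfrac12\|u_t\|_2^2+\tfrac12\|Lu\|_2^2-\int\big(\tfrac13\beta u^3+\tfrac15u^5\big)dx
$$
is conserved and is coercive near zero. Hence

$$
|z|+\|f\|_2+\|v\|_\infty\lesssim\varepsilon. \tag{17}
$$

It follows that $\|\mathcal N(u)\|_{H^{N-1}\cap\Sigma}\lesssim\|u\|_{H^{N-1}\cap\Sigma}$, so the solution is global by Gronwall's inequality. In particular, Proposition 4 applies to $F=v^4$.

Time reversal replaces $A(t)$ by $\overline{A(-t)}$. It replaces $f(t)$ by $-\overline{f(-t)}$, and likewise for $g$ and $h$. So we may assume $t\ge0$.

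The function $\langle t\rangle^{1/2}r$ is increasing and bounded. Hence $m\langle t\rangle^{-5\delta/2}$ is increasing, and

$$
r\lesssim\min(\varepsilon,\langle t\rangle^{-1/2}),\qquad \varepsilon\lesssim m\lesssim\langle t\rangle^{5\delta/2},\qquad \int_0^t\frac{m(s)^q}{\langle s\rangle}\,ds\lesssim m(t)^q\quad(q=1,2). \tag{18}
$$

Splitting the next integral at $s=t+r(t)^{-2}$ gives

$$
\int_t^\infty r(s)^q\langle s\rangle^{-b}\,ds\lesssim r(t)^{q+2b-2}\qquad(0\le b<1,\ q+2b>2). \tag{19}
$$

We use the dyadic intervals $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\geq1$.

**Bootstrap assumption.** Suppose that on $[0,T_*]$,

$$
\tfrac12r\le|z|\le2r,\qquad \|v\|_\infty\le r^{1-\delta}. \tag{20}
$$

These inequalities are strict at $t=0$. We show that they remain strict. No constant below depends on $T_*$ or $\varepsilon$.

Decompose
$$
\mathcal N(u)=F+G,\qquad F=v^4,\qquad G=a^2\beta\varphi^2+G_1 .
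$$
Set $p=w(0)+\mathcal I[F]$, so that $f=p+\mathcal I[G]$. Every term of $G$ is at least quadratic in $(a,v)$ and has a Schwartz coefficient.

### Step 1. The quartic term

By (20), $\|\langle x\rangle^2G(s)\|_2\lesssim r^{2-2\delta}\lesssim\langle s\rangle^{-1}\cdot\langle s\rangle^{1/2}r^{1-2\delta}$, and the last factor is increasing. So (13) gives
$$
\|\mathcal I[G](t)\|_\Sigma\lesssim\langle t\rangle r^{1-2\delta}.
$$

Let $Y(t)=\sup_{s\le t}\|f(s)\|_\Sigma+\langle t\rangle r(t)^{1-2\delta}$, an increasing function. Since $v_t=\operatorname{Re}w$,
$$
Zv=\operatorname{Im}\big[(ix+t\partial_xL^{-1})e^{itL}f(t)\big].
$$
The bracket is $Z(L^{-1}e^{itL}f)$ with the profile $f$ frozen. Thus (10) gives $\|Zv\|_2\lesssim Y$. Also $\|xv\|_2\lesssim Y+t$, by (9) and (17). Since $ZF=4v^3Zv$, we obtain

$$
\|ZF\|_2+\|F\|_2+t\|F\|_\infty\lesssim r^{3-3\delta}Y,\qquad \|xF\|_2\lesssim r^{2-\delta}Y. \tag{21}
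$$

Proposition 4 and (19) now give $Y\lesssim\langle t\rangle r^{1-2\delta}+\varepsilon^{1/2}Y$. Hence $Y\lesssim\langle t\rangle r^{1-2\delta}$.

The two right sides in (21) are therefore $O(m\langle t\rangle^{-1})$ and $O(m\langle t\rangle^{-1/2})$. A second application of Proposition 4, with (18), gives

$$
\|p(t)\|_\Sigma+\big\|\langle s\rangle\big(\theta,L^{-1}e^{isL}p(s)\big)\big\|_{L^5(0,t)}\lesssim m(t). \tag{22}
$$

### Step 2. Local decay

Let $\nu(t)=\|\langle x\rangle^{-2}v(t)\|_\infty$. Apply (10) to

$$
v(t)=\operatorname{Im}L^{-1}e^{itL}p(t)+\int_0^t\operatorname{Im}L^{-1}e^{i(t-s)L}P_cG(s)\,ds. \tag{23}
$$

Since $r^{2-2\delta}\lesssim m\langle s\rangle^{-1-\delta}$, we get
$$
\nu(t)\lesssim\frac{m(t)}{\langle t\rangle}+m(t)\int_0^t\frac{ds}{\langle t-s\rangle\langle s\rangle^{1+\delta}}\lesssim\frac{m(t)}{\langle t\rangle}.
$$
We also have $\nu\lesssim r$: use (17) for $t\le\varepsilon^{-2}$, and the bound just proved for $t\ge\varepsilon^{-2}$.

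Apart from $a^4\varphi^4$, each term of $G_1$ is a Schwartz function times $a^j(\langle x\rangle^{-2}v)^l$, with $l\ge1$ and $j+l\ge2$. By (2) and the product estimate in $H^N\cap L^\infty$,

$$
|\dot A|\lesssim r^2,\qquad \|\langle x\rangle^2G_1\|_2\lesssim\frac{rm}{\langle t\rangle},\qquad \|\langle x\rangle^2G_1\|_{H^N}\lesssim r\big(\varepsilon+\|v\|_{H^N}\big). \tag{24}
$$

### Step 3. The internal mode

Put $\gamma=\frac1{12}$. Call a function $e(t)$ *negligible* if
$$
\int_0^{T_*}r^{-\gamma}|e|\,dt\lesssim1 .
$$
By (18), $r^q\langle t\rangle^{-b}$ is negligible when $q\ge\gamma$ and $\frac12(q-\gamma)+b>1$.

**Claim.** *There is a negligible function $e$ such that*

$$
(\theta,v)=\kappa_2z^2+2\kappa_0|z|^2+\bar\kappa_2\bar z^2+e. \tag{25}
$$

To prove this, pair (23) with $\theta$ and consider the three contributions.

*The contribution of $p$.* By (22) and Hölder's inequality, its absolute integral against $r^{-\gamma}$ over $I_j\cap[0,T_*]$ is
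$$
\lesssim2^{-j/5}\,(r^{-\gamma}m)(2^j)\lesssim2^{-j/5+j(5\delta+\gamma)/2}.
$$
This is summable in $j$.

*The contribution of $G_1$.* For $s\le t$ we have

$$
r(t)^{-\gamma}\lesssim r(s)^{-\gamma}\langle t-s\rangle^{1/24}. \tag{26}
$$

By Fubini and (16), the weighted integral of this contribution is $\lesssim\int_0^{T_*}r^{-\gamma}\|G_1\|_\Sigma\,ds$. This is bounded, because $rm/\langle s\rangle=r^{2-5\delta}\langle s\rangle^{-1/2}$ is negligible.

*The contribution of $a^2\theta$.* It equals $\int_0^tK(t-s)a(s)^2\,ds$, where $K(s)=(\theta,L^{-1}\sin(sL)\theta)$. By (16), $\langle s\rangle^{1/6}K\in L^1(0,\infty)$.

In $a(s)=2\operatorname{Re}(A(s)e^{i\lambda s})$, replace $A(s)$ by $A(t)$. By (20) and (24), this changes $a(s)^2$ by
$$
\lesssim r(s)^2\min\big(1,(t-s)r(s)\big)\le r(s)^{17/8}(t-s)^{1/8}.
$$
The resulting error is negligible by (26) and Fubini, since $\frac18+\frac1{24}=\frac16$ and $r^{17/8}$ is negligible.

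Next extend the integral to $s\in(-\infty,t)$. This costs $O(r^2\langle t\rangle^{-1/6})$, which is also negligible. What remains is
$$
\int_0^\infty K(s)\big(z(t)e^{-i\lambda s}+\bar z(t)e^{i\lambda s}\big)^2ds .
$$
For $\operatorname{Re}\sigma>0$, the spectral theorem gives $\int_0^\infty e^{-\sigma s}K(s)\,ds=(\theta,(L^2+\sigma^2)^{-1}\theta)$. Letting $\sigma\to ij\lambda$ shows that $\int_0^\infty e^{-ij\lambda s}K(s)\,ds=\kappa_j$. This proves the claim.

The constant $\kappa_0$ is real. By the Sokhotski formula,
$$
\operatorname{Im}\kappa_2=-\frac{\pi}{4\lambda}\big(\theta,\delta_0(L-2\lambda)\theta\big)=-\frac\Gamma2 .
$$

**Normal form.** We have $(\varphi,\mathcal N(u))=ca^2+2a(\theta,v)+O(\nu^2+r^4)$. Both $\nu^2/r\lesssim r^{1-10\delta}\langle t\rangle^{-1}$ and $r^3$ are negligible. So (2) and (25) give
$$
\dot z=i\lambda z+Q_2+Q_3+re_1,
$$
where $e_1$ is negligible and
$$
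Q_2=\frac{c(z+\bar z)^2}{2i\lambda},\qquad Q_3=\frac{z+\bar z}{i\lambda}\big(\kappa_2z^2+2\kappa_0|z|^2+\bar\kappa_2\bar z^2\big).
$$

Let $D=i\lambda(z\partial_z-\bar z\partial_{\bar z}-1)$. It multiplies $z^j\bar z^l$ by $i\lambda(j-l-1)$. Set $\zeta=z+\Pi_2+\Pi_3$, where $\Pi_3$ is a cubic form in $(z,\bar z)$. Since $\bar Q_2=-Q_2$,
$$
\dot\zeta=i\lambda\zeta+\big[D\Pi_2+Q_2\big]+\big[D\Pi_3+Q_3+Q_2(\partial_z-\partial_{\bar z})\Pi_2\big]+O(r^4+r|e_1|).
$$
The first bracket vanishes by the definition of $\Pi_2$. Choose $\Pi_3$ to cancel every monomial in the second bracket except $z^2\bar z$. Since $(\partial_z-\partial_{\bar z})\Pi_2=c\lambda^{-2}(2z-\frac23\bar z)$, the coefficient of that monomial is
$$
\frac{\kappa_2+2\kappa_0}{i\lambda}+\frac{c^2}{2i\lambda^3}\Big(4-\frac23\Big)=-\frac{\Gamma_0}2-i\kappa .
$$
As $\zeta=z+O(r^2)$ and $|\zeta|\approx r$, we conclude that

$$
\frac{\dot\zeta}{\zeta}=i\lambda-\Big(\frac{\Gamma_0}2+i\kappa\Big)|\zeta|^2+e_2,\qquad e_2\text{ negligible}. \tag{27}
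$$

Taking real parts gives $\frac d{dt}|\zeta|^{-2}=\Gamma_0-2|\zeta|^{-2}\operatorname{Re}e_2$. Also $|\zeta(0)|^{-2}=\rho^{-1}+O(\varepsilon^{-1})$. Therefore
$$
\big||\zeta(t)|^{-2}-r(t)^{-2}\big|\lesssim\varepsilon^{-1}+\int_0^tr^{-2}|e_2|\,ds\lesssim r(t)^{-2+\gamma}.
$$
It follows that

$$
|\zeta|=r\big(1+O(r^\gamma)\big),\qquad |z|=r\big(1+O(r^\gamma)\big). \tag{28}
$$

Since $r\lesssim\varepsilon$, this improves the first assumption in (20).

### Step 4. The Sobolev norm

Let $E=\varepsilon+\sup_{[0,T_*]}\|f\|_{H^{N-1}}$, so that $\|v\|_{H^N}\lesssim E$. Interpolating in (24) gives

$$
\|\langle x\rangle^2G_1\|_{H^n}\lesssim r\,(m/\langle t\rangle)^{1-n/N}E^{n/N},\qquad 0\le n\le N. \tag{29}
$$

For $n=N-1$ the right side is $\lesssim Er^{1-5\delta/N}\langle t\rangle^{-1/(2N)}$, because $r\lesssim E$. By (19), its norm in $L^2(t,\infty)$ is $\lesssim Er(t)^{1/(2N)}$.

Also $\|a^2\|_{L^2(t,T_*)}\lesssim r(t)$ and $\|F\|_{H^{N-1}}\lesssim r^{3-3\delta}E$. Use (12) for $G$ and the triangle inequality for $F$. For $0\le t\le t'\le T_*$ this gives

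$$
\|f(t')-f(t)\|_{H^{N-1}}\lesssim r(t)+E\,r(t)^{1/(2N)}. \tag{30}
$$

Taking $t=0$ yields $E\lesssim\varepsilon+\varepsilon^{1/(2N)}E$. Hence $E\lesssim\varepsilon$.

### Step 5. Pointwise decay

For $t\le\varepsilon^{-2}$, (17) gives $\|v\|_\infty\lesssim r$. Now let $t\ge\varepsilon^{-2}$, so that $r\approx t^{-1/2}$. We apply (11) to each part of (23).

Write $p(t)=w(0)+\sum_jp_j$, where $p_j=\int_{I_j\cap[0,t]}e^{-isL}P_cF\,ds$. Each $p_j$ is a difference of two values of $p$. By (22) and Step 4,
$$
\|p_j\|_\Sigma\lesssim2^{5\delta j/2},\qquad \|p_j\|_{H^2}\lesssim\int_{I_j}r^{3-3\delta}ds\lesssim2^{-(1-3\delta)j/2}.
$$
The geometric means of these bounds are summable. So $p$ contributes $O(t^{-1/2})$.

By (29) with $n=0$ and $n=2$, and since $N\ge3$,
$$
\|G_1\|_\Sigma^{1/2}\|G_1\|_{H^2}^{1/2}\lesssim r\,(m/\langle s\rangle)^{2/3}\lesssim\langle s\rangle^{-9/8}.
$$
Therefore
$$
\|v(t)\|_\infty\lesssim t^{-1/2}+\int_0^t\frac{r(s)^2+\langle s\rangle^{-9/8}}{\langle t-s\rangle^{1/2}}\,ds\lesssim t^{-1/2}\log(2+\varepsilon^2t).
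$$

Thus, on all of $[0,T_*]$,
$$
\|v\|_\infty\lesssim r\log(2+\varepsilon^2t)\lesssim r\log(1/r).
$$
For small $\varepsilon$ this gives $\|v\|_\infty\le\frac12r^{1-\delta}$, improving the second assumption in (20).

### Conclusion

By continuity, all the estimates above hold on $[0,\infty)$. This proves (i).

By (30), $f(t)$ converges in $H^{N-1}$ to some $\Phi_+$, with error $\lesssim r+\varepsilon r^{1/(2N)}$. This proves (iv).

Finally, take imaginary parts in (27) and use (28):
$$
\frac d{dt}\Big(\arg\zeta-\lambda t+\kappa\int_0^tr^2\,ds\Big)=O\big(r^{2+\gamma}+|e_2|\big).
$$
The integral of the right side over $[t,\infty)$ is $O(r(t)^\gamma)$. So the expression in parentheses equals $\Theta_\infty+O(r^\gamma)$ for some real $\Theta_\infty$. We have $\int_0^tr^2ds=\Gamma_0^{-1}\log(1+\Gamma_0\rho t)$ and $A=e^{-i\lambda t}\zeta\,(1+O(r))$. Together with (28), this proves (iii).

## 4. Proof of (ii)

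By (13) and (18), for any source $S$,

$$
\|\langle x\rangle^2S(s)\|_2\lesssim m(s)\langle s\rangle^{-3/2}\quad\Longrightarrow\quad\|\mathcal I[S](t)\|_\Sigma\lesssim m(t). \tag{31}
$$

This applies to $S=G_1$, by (24). It also applies to $S=O(r^3)\theta$.

**The upper bound for $h$.** Write $a^2=\sum_{j=0,\pm2}b_je^{ij\lambda s}$, where $(b_2,b_0,b_{-2})=(A^2,2|A|^2,\bar A^2)$. Put $\mu_2(\omega)=1-\chi(\omega-2\lambda)$ and $\mu_0=\mu_{-2}=1$. Then
$$
h=p+\mathcal I[G_1]+\chi(L-2\lambda)\,\mathcal I\big[e^{2i\lambda s}(A^2-B^2)\theta\big]+\sum_j\mu_j(L)\,\mathcal I[e^{ij\lambda s}b_j\theta].
$$
Since $A^2-B^2=O(r^3)$, the first three terms are $O(m)$ in $\Sigma$ by (22) and (31).

In the sum, each operator $\mu_j(L)(L-j\lambda)^{-1}$ is bounded on $\Sigma_c$. Integration by parts in $s$ gives
$$
(L-j\lambda)\,\mathcal I[e^{ij\lambda s}b_j\theta]=i\big[e^{-is(L-j\lambda)}b_j\theta\big]_0^t-i\,\mathcal I[e^{ij\lambda s}\dot b_j\theta].
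$$
By (9), the boundary terms have $\Sigma$-norm $\lesssim\varepsilon^2+\langle t\rangle r^2\lesssim m$. The last term is $O(m)$ by (31), since $\dot b_j=O(r^3)$. Hence $\|\partial_k\tilde h\|_2\lesssim\|h\|_\Sigma\lesssim m$.

**The lower bound for $g$.** As above, replacing $B^2$ by $A^2$ changes $g$ by $O(m)$ in $\Sigma$. The term in which $\partial_k$ falls on $\chi(\omega-2\lambda)\tilde\theta$ has $L^2$ norm $\lesssim\int_0^tr^2ds\lesssim m$. Thus
$$
\partial_k\tilde g=i\frac k\omega\,\chi(\omega-2\lambda)\,\tilde\theta(k)\,\hat y(\omega-2\lambda)+O_{L^2}(m),
$$
where $y(s)=sA(s)^2$ and $\hat y(\xi)=\int_0^te^{-is\xi}y(s)\,ds$.

By the Fermi golden rule, $\tilde\theta$ is bounded away from zero near one of the points $\pm k_0$. So the first term has norm $\gtrsim\|\hat y\|_{L^2(|\xi|<\xi_0)}$ for some fixed $\xi_0>0$.

Plancherel gives $\|\hat y\|_{L^2(\mathbb R)}\gtrsim t^{3/2}r(t)^2$. On the other hand, $|\dot y|\lesssim r^2+sr^3\lesssim m\langle s\rangle^{-1/2}$. An integration by parts, Plancherel and (18) give
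$$
\|\hat y\|_{L^2(|\xi|>\xi_0)}\lesssim|y(t)|+\|\dot y\|_{L^2(0,t)}\lesssim m(t).
$$
Consequently, for some constant $C$,
$$
\|\partial_k\tilde g(t)\|_2\ge C^{-1}t^{3/2}r^2-Cm .
$$
For $t\ge\varepsilon^{-3/2}$,
$$
\frac{m}{t^{3/2}r^2}\approx\frac1{t\,r^{1+5\delta}}\lesssim\varepsilon^{1/2-5\delta},
$$
so the first term dominates when $\varepsilon$ is small. This proves (ii) and completes the proof of Theorem 1. ∎
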